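\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[a4paper, total={6.3in, 9.5in}, centering]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\POm}{\mathrm{P}\Omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Orders of random elements of finite simple groups]{The Rényi entropy of the order of a random element of a finite simple group}
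\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdős and Turán asked how likely a random permutation can be to have a prescribed order, and Godin asked how likely two random permutations are to have the same order. Beker recently settled both questions. We give sharp answers for all finite simple groups of large rank, uniformly in the size of the field. In a classical group of degree $n$, no order has probability exceeding $\kappa/n+n^{-2+o(1)}$, where $\kappa\in\{\frac12,1\}$ is explicit and best possible. Two random elements have equal orders with probability $O(1/n^2)$, so the alternating groups are the only simple groups for which this bound fails. The most probable order can, however, be far less likely than in $S_n$. Its probability is always $\gg 1/n^2$, and this is attained over suitable fields. For $\PSL_n(q)$ with $q$ fixed, it is $\ll 1/(n\log^*n)$ infinitely often, and under the generalised Riemann hypothesis this is its minimal order. We also obtain asymptotics for the Rényi $s$-entropy of the order for all $1\leq s\leq\infty$.
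\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and overview}

Let $g$ be a uniformly random element of a finite group $G$, and write
\[
p_G(m)\vcentcolon=\P(\ord(g)=m).
\]
For $G=S_n$, Erdős and Turán proved that $\log\ord(g)$ is asymptotically normal \cite{ET3}, and they asked for the largest value of $p_G$ \cite{ET4}. Godin \cite{Godin} later asked for the probability that two independent elements have the same order. These questions concern the cases $s=\infty$ and $s=2$ of the quantities
\[
P_\infty(G)\vcentcolon=\max_m p_G(m),\qquad P_s(G)\vcentcolon=\sum_m p_G(m)^s\quad(1<s<\infty).
\]
The corresponding \emph{Rényi entropies} are $H_\infty(G)=-\log P_\infty(G)$ and $H_s(G)=\frac{1}{1-s}\log P_s(G)$. We write $H_1(G)=-\sum_m p_G(m)\log p_G(m)$ for the Shannon entropy.

In a general finite group the order may be almost deterministic. For instance, almost all elements of a high direct power of a fixed group have the same order (see \cite{ML}). The natural setting for the two questions is therefore the class of finite simple groups. This is also where order statistics are put to use, since they underlie algorithms for recognising these groups \cite{NP98,BKPS,KS}.

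By the classification, a non-abelian finite simple group is alternating, classical, sporadic, or exceptional of Lie type and hence of bounded rank. By a \emph{classical group of degree $n$} over $\F_q$ we mean one of the simple groups
\[
\PSL_n(q),\quad \PSU_n(q),\quad \PSp_{2n}(q),\quad \Omega_{2n+1}(q)\ \ (q\text{ odd}),\quad \POm^{+}_{2n}(q),\quad \POm^{-}_{2n}(q).
\]
Its untwisted Lie rank is $n-1$ or $n$. The group $A_n$ is also said to have degree $n$.

\subsection{Previous work and open problems}

Godin conjectured that $n^2P_2(S_n)$ converges. Acan, Burnette, Eberhard, Schmutz and Thomas \cite{ABEST} showed that it is unbounded, although $P_2(S_n)=n^{-2+o(1)}$. Beker \cite{Beker} then proved that
\begin{equation}\label{eq:beker}
P_\infty(S_n)=\frac1n+O\Bigl(\frac{\log n}{n^2}\Bigr),\qquad P_s(S_n)\leq\frac{\log^*n+O_s(1)}{n^s},\qquad H_1(S_n)\sim\tfrac12\log^2n,
\end{equation}
where $\log^*$ is the iterated logarithm. The second estimate is sharp for infinitely many $n$. He also identified the most probable order for large $n$.

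For groups of Lie type, the literature deals mainly with the size of the order and with its divisibility properties. Stong \cite{Stong} and Schmutz \cite{Schmutz} estimated the mean and the typical order of an invertible matrix, and Kantor and Seress \cite{KS} studied the largest orders. Proportions of elements whose order has a primitive prime divisor of a given kind are estimated in \cite{NP98,BKPS,NP10}. We are not aware of a counterpart of \eqref{eq:beker} for any family of classical groups. The problem now has two parameters, and it depends on the prime factors of the numbers $q^d\pm1$ as well as on the arithmetic of $n$.

\subsection{Main results}

Our first theorem answers the question of Erdős and Turán for all simple groups of large rank. Put $\kappa=2$ for alternating groups, $\kappa=\frac12$ for symplectic and odd-dimensional orthogonal groups, and $\kappa=1$ for the other classical groups.

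\begin{theorem}\label{thm:max}
Let $G$ be an alternating or classical group of degree $n$. For every $\eps>0$ we have, uniformly in $q$,
\[
P_\infty(G)\leq\frac{\kappa}{n}+O_\eps(n^{-2+\eps}).
\]
Each of the seven families contains a sequence of groups with $n\to\infty$ and $P_\infty(G)\sim\kappa/n$.
\end{theorem}

We can also describe the orders whose probability is within a constant factor of this bound.

\begin{theorem}\label{thm:popular}
For every $\eps>0$ there is $K$ with the following property. For every prime power $q$ there is $B$ such that, if $G$ is a classical group over $\F_q$ of sufficiently large degree $n$ and $p_G(m)\geq\eps/n$, then
\[
m=\frac ab\,(q^{n-k}\pm1)\qquad\text{for some integers } 0\leq k\leq K,\ \ 1\leq a,b\leq B.
\]
\end{theorem}

For comparison, the most probable order in $S_n$ is $n-k$ for a value of $k$ that can have order $\log n$ \cite{Beker}. Such unbounded values of $k$ are what makes $n^2P_2(S_n)$ unbounded. The next theorem shows that this phenomenon is confined to the alternating groups.

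\begin{theorem}\label{thm:collision}
Fix $1<s<\infty$. Every classical group $G$ of degree $n$ satisfies
\[
P_s(G)\ll_s n^{-s},
\]
uniformly in $q$. In contrast, $n^sP_s(A_n)$ has maximal order of magnitude $\log^*n$.
\end{theorem}

The bound is sharp, by Theorem \ref{thm:max} and the inequality $P_s\geq P_\infty^s$. The statements about $A_n$ in Theorems \ref{thm:max} and \ref{thm:collision} follow at once from \cite{ABEST,Beker}, and are included to complete the picture.

In $S_n$, the lower bound $P_\infty\geq1/n$ is trivial. For classical groups it is false, even up to a constant factor. The next two results describe the extent of the failure, first for arbitrary fields and then for a fixed field.

\begin{theorem}\label{thm:lower}
Every classical group $G$ of sufficiently large degree $n$ satisfies
\[
P_\infty(G)\gg\frac{1}{n\min(n,\log\log|G|)}.
\]
For each large $n$ there are infinitely many primes $q$ with $P_\infty(\PSL_n(q))\ll n^{-2}$. Both implied constants are absolute.
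\end{theorem}

\begin{theorem}\label{thm:fixed}
Fix a prime power $q$.
\begin{enumerate}
\item There are infinitely many $n$ with $P_\infty(\PSL_n(q))\ll 1/(n\log^*n)$.
\item For all large $n$ we have $P_\infty(\PSL_n(q))\gg_q 1/(n\log\log\log n)$.
\item Under the generalised Riemann hypothesis for Dedekind zeta functions (GRH), for all large $n$ we have $P_\infty(\PSL_n(q))\gg_q 1/(n\log^*n)$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:max}, \ref{thm:collision} and \ref{thm:lower} give the following, where $s/(s-1)$ is read as $1$ if $s=\infty$.

\begin{corollary}\label{cor:renyi}
Fix $1<s\leq\infty$. For every classical group $G$ of sufficiently large degree $n$,
\[
-O_s(1)\leq H_s(G)-\frac{s}{s-1}\log n\leq\frac{s}{s-1}\log\min(n,\log\log|G|)+O_s(1).
\]
In particular, $H_s(G)\sim\frac{s}{s-1}\log n$ if $n\to\infty$ and $\log\log q\leq n^{o(1)}$.
\end{corollary}

The remaining case is $s=1$.

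\begin{theorem}\label{thm:shannon}
Every classical group $G$ of degree $n$ over $\F_q$ satisfies
\[
H_1(G)=\tfrac12\log^2n+O(\log n+\log\log 3q).
\]
\end{theorem}

\begin{remark}
Part (3) of Theorem \ref{thm:fixed} is our only conditional statement, and we have not closed the gap between parts (1) and (2) unconditionally. We do not give a formula for the exact mode, which depends on the small prime factors of the numbers $q^{n-k}\pm1$. In bounded rank, the upper bounds in Theorems \ref{thm:max} and \ref{thm:collision} are trivial.
\end{remark}

The proofs build on three earlier ideas. The reduction to maximal tori is due to Lehrer \cite{Lehrer} and to Niemeyer and Praeger \cite{NP10}. Reading off information about a torus from primitive prime divisors is standard in recognition algorithms \cite{NP98,BKPS}. Finally, Lemmas \ref{lm:generic} and \ref{lm:sparse} adapt Beker's treatment of exceptional cycle lengths \cite[\S5]{Beker}. The main new ingredients are Lemma \ref{lm:always}, which has no analogue in $S_n$, and the arithmetic arguments of Section \ref{sec:lower}.

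\subsection{Organisation}

Section \ref{sec:prelim} collects the tools we need, and Section \ref{sec:outline} explains the strategy. Theorems \ref{thm:max} and \ref{thm:popular} are proved in Section \ref{sec:min}. In Section \ref{sec:collision} we deduce Theorem \ref{thm:collision} from an approximate formula for $\lVert p_G\rVert_s$. Section \ref{sec:lower} contains the proofs of Theorems \ref{thm:lower} and \ref{thm:fixed}, and Section \ref{sec:shannon} that of Theorem \ref{thm:shannon}.

\subsection{Notation}

The letters $\ell$ and $r$ denote primes, $p$ is the characteristic of $\F_q$, and $v_\ell$ is the $\ell$-adic valuation. We write $\log^{(j)}$ for the $j$-fold logarithm, and $\log^*x$ for the least $j$ with $\log^{(j)}x\leq1$. For a finite set $I$ of positive integers, put $h(I)\vcentcolon=\sum_{d\in I}1/d$. Implied constants may depend on $s$ and $\eps$. They depend on $q$ only where we say so.

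\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic estimates}

We use the estimates of Chebyshev and Mertens, the divisor bound $\tau(m)\leq m^{o(1)}$, and the following standard bounds (see \cite{Tenenbaum}). If $M$ is large and $m\leq M$, then
\begin{equation}\label{eq:standard}
\sum_{d\mid m}\frac1d\leq\frac{m}{\varphi(m)}\ll\log\log M,\qquad \sum_{\ell\mid m}\frac1\ell\leq\log^{(3)}M+O(1),\qquad\sum_{\ell\mid m}\frac{\log\ell}{\ell}\ll\log\log M.
\end{equation}

Let $Q=\pm q$. The \emph{index} $\ind(\ell)$ of a prime $\ell\neq p$ is the multiplicative order of $Q$ modulo $\ell$. Thus the primes of index $u$ are the primitive prime divisors of $Q^u-1$, and they are all $1$ modulo $u$. Let $R_u$ be the largest divisor of $Q^u-1$ composed of such primes.

\begin{lemma}\label{lm:ppd}
We have $R_u\geq\exp(\sqrt u)$ whenever $u$ exceeds an absolute constant.
\end{lemma}
\begin{proof}
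For $u\geq3$, a prime factor of the cyclotomic value $\Phi_u(Q)$ either has index $u$, or divides $u$ and divides $\Phi_u(Q)$ exactly once. Hence
\[
uR_u\geq|\Phi_u(Q)|=q^{\varphi(u)}\prod_{j\mid u}|1-Q^{-j}|^{\mu(u/j)}\geq2^{\varphi(u)}\prod_{j\geq1}(1-2^{-j}).
\]
Now use $\varphi(u)\gg u/\log\log u$.
\end{proof}

The next lemma goes back to Romanoff \cite{Romanoff}.

\begin{lemma}\label{lm:romanoff}
For fixed $q$ we have
\[
\sum_{\ind(\ell)=u}\frac1\ell\ll_q\frac{\log2u}{u},\qquad\sum_{\ind(\ell)\leq\ell^{1/3}}\frac1\ell\ll_q1,\qquad\sum_{\ell\neq p}\frac{1}{\ell\ind(\ell)}\ll_q1.
\]
\end{lemma}
\begin{proof}
There are $O_q(u)$ primes of index $u$, each of them $1$ modulo $u$. This gives the first bound. It also shows that only $O_q(x^{2/3})$ primes have index at most $x^{1/3}$, which gives the second. The third follows from the second and the convergence of $\sum_\ell\ell^{-4/3}$.
\end{proof}

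We also need a simple property of a uniformly random element $t$ of a finite abelian group $T$. Its $\ell$-components are independent. By projecting onto a cyclic factor of maximal order, we see that
\begin{equation}\label{eq:abelian}
\P\bigl(v_\ell(\ord t)\leq v_\ell(\exp T)-j\bigr)\leq\ell^{-j},\qquad\text{so}\qquad\P(\ord t=\exp T)\geq\prod_{\ell\mid|T|}\Bigl(1-\frac1\ell\Bigr).
\end{equation}

\subsection{Cycle type of random permutations}

Let $\pi_k$ be uniform in $S_k$, and let $\#\pi_k$ be its number of cycles. As in \cite{Beker}, a permutation is \emph{$I$-restricted} if all its cycle lengths lie in $I$. The following facts are standard (see \cite{Ford}).

\begin{lemma}\label{lm:perm}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] Suppose $d_1+\dots+d_j\leq k$, and let $F$ be a function of cycle types. For each ordered $j$-tuple of distinct cycles of $\pi_k$ of lengths $d_1,\dots,d_j$, evaluate $F$ on the remaining cycles. The sum of these values has expectation $\E F(\pi_{k-d_1-\dots-d_j})/(d_1\cdots d_j)$.
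\item[(b)] $\P(\#\pi_k\geq x)\leq(k+1)2^{-x}$.
\item[(c)] If $0\leq f\leq1$, then $\E\prod f(d)\leq\frac1k\exp\bigl(\sum_{d\leq k}f(d)/d\bigr)$, the product being over the cycle lengths of $\pi_k$ with multiplicity.
\item[(d)] For $0<\eps<1$ there is $\beta>0$ such that $\P(\#\pi_k\leq\beta\log k)\ll k^{-1+\eps}$.
\item[(e)] If $J\geq h(I)$, then $\P(\pi_k\text{ is $I$-restricted},\ \#\pi_k\geq J)\leq(e\,h(I)/J)^J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a direct count, and (b) follows from $\E2^{\#\pi_k}=k+1$. For (c), put $f(d)=0$ for $d>k$ and let $a_j$ be the expectation in question for $\pi_j$. The length of the cycle containing $1$ is uniform, so $ka_k=\sum_df(d)a_{k-d}\leq\sum_{j\geq0}a_j$. By Cauchy's formula, the last sum is $\exp(\sum_df(d)/d)$. Part (d) follows from (c) with $f=\eps/2$ and Markov's inequality. Finally, Cauchy's formula bounds the probability in (e) by $\sum_{j\geq J}h(I)^j/j!\leq(h(I)/J)^Je^J$.
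\end{proof}

\subsection{Maximal tori and element orders}

Let $G$ be a classical group of degree $n$. We say that $G$ has \emph{type A} if it is linear or unitary. Put $Q=-q$ if $G$ is unitary and $Q=q$ otherwise. Write $G=\wt G/Z$, where $\wt G$ is the corresponding special linear, special unitary, symplectic or spin group. Then $|Z|$ divides $\gcd(n,Q-1)$ in type A, and divides $4$ otherwise. We sample $g$ as the image of a uniform element of $\wt G$, whose semisimple and unipotent parts we denote by $g_{\mathrm s}$ and $g_{\mathrm u}$.

The following is a restatement of \cite[Theorem 1.3]{NP10}, which extends work of Lehrer \cite{Lehrer}. It is exact for every $q$.

\begin{fact}\label{fact:lehrer}
Choose $w$ uniformly from the Weyl group, and then choose $t$ uniformly from the corresponding maximal torus $T_w$ of $\wt G$. The conjugacy classes of $t$ and $g_{\mathrm s}$ in $\wt G$ have the same distribution.
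\end{fact}

We couple $g$ with $(w,t)$ so that $g_{\mathrm s}$ is conjugate to $t$. Writing $\bar t$ for the image of $t$ in $\overline T_w=T_w/Z$, we have $\ord(g)=\ord(\bar t)\ord(g_{\mathrm u})$, where the last factor is a power of $p$.

A \emph{signed cycle} is a pair $c=(d,\eta)$ consisting of a length $d\geq1$ and a sign $\eta=\pm1$. Let $C_c$ be the cyclic subgroup of $\overline{\F}_p^{\,\times}$ of order $|Q^d-\eta|$. The maximal tori have the following well-known description (see \cite{BG}).

\begin{fact}\label{fact:tori}
The element $w$ determines a multiset $\lambda$ of signed cycles, and each $\lambda$ corresponds to at most two classes of tori. The lengths in $\lambda$ are distributed as those of $\pi_n$. In type A all signs are $+1$. Otherwise they are independent and uniform, except that for $\POm_{2n}^{\pm}(q)$ they are conditioned to have product $\pm1$.

There is a homomorphism $T_w\to\prod_{c\in\lambda}C_c$, written $t\mapsto(\zeta_c)$, with the following properties.
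\begin{enumerate}
\item[(a)] The eigenvalues of $t$ on the natural module are the $\zeta_c^{Q^j}$ with $c=(d,\eta)\in\lambda$ and $0\leq j<d$. Outside type A their inverses also occur, and for $\Omega_{2n+1}(q)$ there is one further eigenvalue $1$.
\item[(b)] In type A the map is injective, its image is defined by $\prod_c\zeta_c^{(Q^d-1)/(Q-1)}=1$, and elements of $Z$ give constant tuples. Otherwise its kernel and cokernel have the same order, which is $1$ or $2$.
\end{enumerate}
\end{fact}

For $c=(d,\eta)$, put $\ind(c)=d$ if $\eta=1$ and $\ind(c)=2d$ if $\eta=-1$. For a positive integer $m$, define
\[
D(m)\vcentcolon=\{\ind(\ell):\ell\mid m,\ \ell\neq p,\ \ind(\ell)\geq3\}.
\]
Let $Y$ be the largest divisor of $\ord(g)$ coprime to $2p|Z|$. Then $D(Y)=D(\ord g)$, and $v_\ell(Y)=\max_cv_\ell(\ord\zeta_c)$ for every $\ell\nmid2p|Z|$. We say that a cycle $c\in\lambda$ is \emph{seen} if $\ind(c)\in D(Y)$.

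\begin{lemma}\label{lm:read}
Condition on $w$, and let $c\in\lambda$ have length $d$.
\begin{enumerate}
\item[(a)] Each element of $D(Y)$ divides $\ind(c')$, and hence twice the length of $c'$, for some $c'\in\lambda$.
\item[(b)] If $d$ is large, then $c$ is seen with probability at least $1-\exp(-\sqrt d)$.
\item[(c)] Let $\mathcal L$ be a set of primes dividing $|C_c|$ but not $2p|Z|$, such that $v_\ell(|C_c|)>v_\ell(|C_{c'}|)$ for all $\ell\in\mathcal L$ and all other cycles $c'$. If $c$ is the only cycle, assume also that no $\ell\in\mathcal L$ divides $Q-1$. Then $\P(Y=y)\leq\prod_{\ell\in\mathcal L}(1-1/\ell)$ for every $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $|C_{c'}|$ divides $Q^{\ind(c')}-1$. By Fact \ref{fact:tori}(b), $\zeta_c$ is uniform on a subgroup of $C_c$. Its index is at most $2$ outside type A, and divides $Q-1$ in type A. In type A the index is $1$ if there is a second cycle, since each factor in the defining equation ranges over the whole group of order $|Q-1|$.

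Now $R_{\ind(c)}$ divides $|C_c|$ and is coprime to $2(Q-1)$. So $\ord\zeta_c$ is coprime to it with probability $1/R_{\ind(c)}$, and (b) follows from Lemma \ref{lm:ppd}. In (c), we have $v_\ell(Y)=v_\ell(|C_c|)$ exactly when the $\ell$-component of $\zeta_c$ generates the Sylow $\ell$-subgroup of $C_c$. These events are independent and have probabilities $1-1/\ell\geq\frac12$. The value of $Y$ determines which of them occur.
\end{proof}

The unipotent part is controlled by the multiplicities of the eigenvalues.

\begin{lemma}\label{lm:simple}
Condition on $w$. Suppose that $\lambda$ has at most $J$ cycles, and that those of length less than $d$ have total length $j$, where $d\geq3$. With probability $1-O_J(dq^{1-d/2})$, the Jordan blocks of $g_{\mathrm u}$ have size at most $2j+1$, so that $\ord(g_{\mathrm u})<p(2j+1)$.
\end{lemma}
\begin{proof}
Since $g_{\mathrm u}$ preserves the eigenspaces of $g_{\mathrm s}$, it suffices that the eigenvalues belonging to cycles of length at least $d$ be simple. The tuple $(\zeta_c)$ is uniform on a subgroup of index at most $q+1$. At the cost of this factor, we may treat the $\zeta_c$ as independent and uniform.

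Let $c$ have length $N\geq d$. If it shares an eigenvalue with another cycle of length at most $N$, then $\zeta_c$ is one of the at most $2N$ eigenvalues of that cycle. This has probability $O(Nq^{-N})$. Any remaining coincidence forces $\zeta_c^2=1$, or $\zeta_c^{Q^i}=\zeta_c^{\pm1}$ for some $0<i<N$. In the latter case $Q^i$ and $Q^N$ are both $\pm1$ modulo $\ord\zeta_c$, so $\ord\zeta_c$ divides one of $Q^{\gcd(i,N)}\pm1$. These possibilities have total probability $O(Nq^{-N/2})$. Finally, $Nq^{-N/2}$ decreases for $N\geq3$.
\end{proof}

\section{Outline}\label{sec:outline}

The primitive prime divisors of $\ord(g)$ almost always reveal the cycle of $\lambda$ with the largest index. Suppose this cycle has length $N=n-k$. It occurs with probability about $1/N$, and the other cycles are those of a random permutation of $k$ letters. So we need to know how concentrated the order is, given one cycle.

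If the divisors of $N$ below $k$ have small harmonic weight, then the order records many of the other cycles, and we save a factor $k^{-1+\eps}$. The values of $k$ for which this fails are very sparse. In $S_n$ there may be no saving at all for such $k$, because all the other cycle lengths can divide $N$.

In a classical group, this same situation creates a new source of randomness. If nearly all integers up to $k$ divide $N$, then $\ell(\ell-1)\mid N$ for many primes $\ell$. Most such primes divide $Q^N-1$ to a higher power than they divide the order of any other factor of the torus. The $\ell$-part of the order then falls short of its maximum with probability $1/\ell$, independently for different $\ell$. This saves a power of $\log k$, which is summable over the sparse set of remaining values.

For Theorem \ref{thm:fixed}, note that a torus with cycles of lengths $n-k$ and $k$ gives an order of probability $\gg1/(nk)$, unless its size has many small prime factors. To spoil all $k\leq K$, we must supply such factors to each of the numbers $q^{n-k}-1$. This can be done with $n$ a tower of height $O(K)$. Under GRH, a sieve argument shows that a tower of this height is necessary.

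\section{Min-entropy}\label{sec:min}

Let $G$ be a classical group of large degree $n$. Let $c=(N,\eta)$ be a signed cycle with $N\leq n$, where $\eta=1$ in type A. We always write $k=n-N$, and we put
\[
\mu_c(m)\vcentcolon=\P(c\in\lambda,\ \ord(g)=m).
\]
Suppose first that $G$ is linear, unitary or symplectic. Let $\lambda'$ be the cycle type of $\pi_k$, with signs as in Fact \ref{fact:tori}, and let $\nu_c$ be the law of $Y$ when $\lambda=\{c\}\cup\lambda'$. If $G$ is orthogonal, we take the law $\nu_c$ belonging to $\PSp_{2n}(q)$. In all cases,
\begin{equation}\label{eq:palm}
\lVert\mu_c\rVert_s\leq\frac\kappa N\lVert\nu_c\rVert_s\qquad(1\leq s\leq\infty).
\end{equation}
Indeed, Lemma \ref{lm:perm}(a) gives $\P(c\in\lambda,\ Y=y)\leq\kappa\nu_c(y)/N$ in the first three cases. For an orthogonal group, the law of $Y$ given $\lambda$ is the same as for $\PSp_{2n}(q)$. The law of $\lambda$ is also the same in odd dimension, and is at most twice as large in even dimension. So the same inequality holds. Since $Y$ is a function of $\ord(g)$, and merging atoms cannot decrease an $\ell^s$-norm, \eqref{eq:palm} follows.

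Put $N_0=n/\log^3n$. Let $\mathcal G$ be the event that $\lambda$ has a cycle of length at least $2N_0$ and that all its cycles of length at least $N_0$ are seen. Let $\mathcal C(m)$ be the set of signed cycles $c$ as above with $N\geq N_0$ and $\ind(c)=\max D(m)$. This set has at most two members, and at most one of them is longer than $n/2$.

\begin{lemma}\label{lm:top}
We have $\P(\mathcal G^{\mathrm c})\ll n^{-2}$. On $\mathcal G$, every cycle of $\lambda$ of maximal index belongs to $\mathcal C(\ord g)$.
\end{lemma}
\begin{proof}
If all cycles are shorter than $2N_0$, there are at least $\frac12\log^3n$ of them. So the first claim follows from Lemmas \ref{lm:perm}(b) and \ref{lm:read}(b). On $\mathcal G$, a cycle of maximal index has length at least $N_0$ and is therefore seen. Its index is $\max D(Y)$ by Lemma \ref{lm:read}(a).
\end{proof}

We now prove three estimates for $\nu_c$. In each we may assume that $k$ is large, and we put $L=\log^4k$. Call an outcome \emph{regular} if $\lambda'$ has at most $\log^2k$ cycles and all its cycles of length at least $L$ are seen. By Lemmas \ref{lm:perm}(b) and \ref{lm:read}(b), irregular outcomes have probability $O(1/k)$.

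Suppose that $Y=y$ for some regular outcome. Fix one such outcome, let $d_1,\dots,d_j$ be the lengths in its $\lambda'$, and define
\[
I_y\vcentcolon=\{d\leq k: d<L,\text{ or }d\mid2N,\text{ or }d\mid2d_i\text{ for some }i\}.
\]
By Lemma \ref{lm:read}(a), every member of $D(y)$ divides $2N$ or some $2d_i$. Hence
\begin{equation}\label{eq:restricted}
\text{$\lambda'$ is $I_y$-restricted in every regular outcome with $Y=y$.}
\end{equation}

\begin{lemma}\label{lm:generic}
For $1<s<\infty$ and $0<\eps<1$ there is $\gamma>0$ such that the following holds. If $k\geq2$ and
\begin{equation}\label{eq:generic}
\sum_{d\mid2N,\ d\leq k}\frac1d\leq\gamma\log k,
\end{equation}
then $\lVert\nu_c\rVert_s\ll k^{-1+\eps}$.
\end{lemma}
\begin{proof}
Take $\beta$ from Lemma \ref{lm:perm}(d). The outcomes which are irregular, or in which $\lambda'$ has at most $\beta\log k$ cycles, have total probability $O(k^{-1+\eps})$. Let $\nu'$ be the contribution of the other outcomes to $\nu_c$.

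Since $d_1\cdots d_j\leq k^{\log^2k}$, we deduce from \eqref{eq:standard} and \eqref{eq:generic} that
\[
h(I_y)\leq\gamma\log k+O(\log\log k)\leq2\gamma\log k.
\]
If $\gamma$ is small enough, then \eqref{eq:restricted} and Lemma \ref{lm:perm}(e) give
\[
\lVert\nu'\rVert_\infty\leq(2e\gamma/\beta)^{\beta\log k}\leq k^{-s/(s-1)}.
\]
Therefore $\lVert\nu'\rVert_s\leq\lVert\nu'\rVert_\infty^{1-1/s}\leq1/k$.
\end{proof}

The second estimate is weaker, but it requires nothing of $N$.

\begin{lemma}\label{lm:always}
For all $k\geq2$ we have $\lVert\nu_c\rVert_\infty\ll(\log k)^{-1/8}$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of integers $d\in[L,k]$ such that no prime of index $d$ divides $Q^N-\eta$. If $\eta=1$, it contains all $d\in[L,k]$ with $d\nmid N$. If $\eta=-1$, it contains all odd $d\in[L,k]$. Fix $y$.

Suppose first that $h(\mathcal B)\geq\frac14\log\log k$, which is automatic if $\eta=-1$. If $D(y)$ contains some $u\in\mathcal B$, then $Y=y$ forces $\lambda'$ to have a cycle of length $d$ with $u\mid2d$. By Lemma \ref{lm:perm}(a), this has probability $O((\log k)/L)$. If instead $D(y)$ is disjoint from $\mathcal B$, then a regular outcome with $Y=y$ has no cycle $(d,1)\in\lambda'$ with $d\in\mathcal B$. Apply Lemma \ref{lm:perm}(c) with $f=\frac12$ on $\mathcal B$ and $f=1$ elsewhere. This gives
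\[
\nu_c(y)\ll e^{-h(\mathcal B)/2}+1/k\ll(\log k)^{-1/8}.
\]

Now suppose that $h(\mathcal B)<\frac14\log\log k$, so that $\eta=1$. We may condition on a value of $\lambda'$ with at most $\log^2k$ cycles. Let $\mathcal L$ be the set of primes $\ell\in[L+1,k]$ such that $\ell(\ell-1)\mid N$, while $\ell$ divides neither $pk$ nor any length in $\lambda'$. The primes failing the first condition have $\ell\in\mathcal B$ or $\ell-1\in\mathcal B$, so their reciprocals sum to at most $2h(\mathcal B)$. Only $O(\log^3k)$ primes fail the second condition, and each exceeds $L$. By Mertens' theorem,
\[
\sum_{\ell\in\mathcal L}\frac1\ell\geq\log\log k-\log\log L-2h(\mathcal B)-O(1)\geq\tfrac14\log\log k.
\]
No $\ell\in\mathcal L$ divides $n=N+k$, so none divides $2p|Z|$. For every $(d,\eta')\in\lambda'$ we have $\ell\nmid2d$, and the formula for lifting the exponent gives
\[
v_\ell(Q^d-\eta')\leq v_\ell(Q^{2d(\ell-1)}-1)=v_\ell(Q^{\ell-1}-1)<v_\ell(Q^N-1).
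\]
By Lemma \ref{lm:read}(c), the conditional probability that $Y=y$ is at most $(\log k)^{-1/4}$.
\end{proof}

The third estimate is needed only for Theorem \ref{thm:fixed}. It is in the spirit of Warlimont's bound \cite{Warlimont} for the number of solutions of $x^k=1$ in $S_k$.

\begin{lemma}\label{lm:special}
If $k\geq1$ and $\lcm(1,\dots,k)$ divides $n$, then $\lVert\nu_c\rVert_\infty\ll1/k$.
\end{lemma}
\begin{proof}
Every $d\leq k$ dividing $2N$ now divides $2k$. The divisor bound therefore gives $|I_y|\leq k^{o(1)}$. An element of $I_y$ exceeding $k-\sqrt k$ is either $k$, or is $d_i$ or $2d_i$ for one of the at most two $d_i$ exceeding $(k-\sqrt k)/2$. So there are at most five such elements.

By considering the cycle containing $1$, we see that $\pi_j$ is $I_y$-restricted with probability at most $|I_y|/j$, and then that
\[
\P(\pi_k\text{ is $I_y$-restricted})=\frac1k\sum_{d\in I_y}\P(\pi_{k-d}\text{ is $I_y$-restricted})\leq\frac1k\Bigl(5+\frac{|I_y|^2}{\sqrt k}\Bigr)\ll\frac1k.
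\]
The lemma follows from \eqref{eq:restricted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
For alternating groups, use $p_{A_n}\leq2p_{S_n}$ and \eqref{eq:beker}. Sharpness is shown by the $n$-cycles with $n$ odd.

Let $G$ be classical. If $N_0\leq N\leq n/2$, then \eqref{eq:generic} holds for large $n$ by \eqref{eq:standard}. Lemma \ref{lm:generic}, with $s=2$ and $\eps/2$ in place of $\eps$, then gives $\lVert\mu_c\rVert_\infty\ll n^{-2+\eps}$. By Lemma \ref{lm:top},
\begin{equation}\label{eq:pointwise}
p_G(m)\leq\mu_c(m)+O(n^{-2+\eps})\leq\frac{\kappa}{n-k}\lVert\nu_c\rVert_\infty+O(n^{-2+\eps}),
\end{equation}
where $c$ is the member of $\mathcal C(m)$ longer than $n/2$. If there is no such member, only the error term is present. By Lemma \ref{lm:always}, there is an absolute constant $k_0$ such that $\lVert\nu_c\rVert_\infty\leq\frac12$ for $k>k_0$. The main term in \eqref{eq:pointwise} is thus at most $\kappa/(n-k_0)$ for every $k<n/2$, which proves the upper bound.

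For sharpness, take $n$ prime and $\lambda=\{(n,1)\}$ in the groups $\PSL_n(2)$, $\PSU_n(2)$ and $\POm^+_{2n}(2)$. Take $n$ a power of $2$ and $\lambda=\{(n,-1)\}$ in the groups $\PSp_{2n}(2)$, $\Omega_{2n+1}(3)$ and $\POm^-_{2n}(2)$. In each case $\lambda$ has probability $\kappa/n$. For large $n$, the group $\overline T_w$ is cyclic of order $2^n-1$, $(2^n+1)/3$, $2^n+1$ or $(3^n+1)/2$, and all prime factors of its order have index $n$ or $2n$. By \eqref{eq:abelian} and Lemma \ref{lm:romanoff}, $\bar t$ is a generator with probability $1-o(1)$. By Lemma \ref{lm:simple}, we also have $g_{\mathrm u}=1$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:popular}]
Suppose that $p_G(m)\geq\eps/n$ and $n$ is large. By \eqref{eq:pointwise}, there is a cycle $c$ of length $n-k>n/2$ with $\mu_c(m)\geq\eps/(2n)$. Then $\lVert\nu_c\rVert_\infty\geq\eps/4$ by \eqref{eq:palm}, so Lemma \ref{lm:always} gives $k\leq K(\eps)$.

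Condition on the event $c\in\lambda$, which has probability at most $2/n$. Then $\ord(g)=m$ with probability at least $\eps/4$. The other factors of the torus have total size at most $(q+1)^K$, and $|Z|\leq\max(4,q+1)$. By Lemma \ref{lm:simple}, there is therefore $A=A(K,q)$ such that, with probability $1-o(1)$, we have $\ord(g)=(a/a')\ord(\zeta_c)$ for some positive integers $a,a'\leq A$. Hence there are $a,a'\leq A$ for which $\ord(\zeta_c)=ma'/a$ has probability at least $\eps/(5A^2)$.

Write $ma'/a=|C_c|/j$. Since $\zeta_c$ is uniform on a subgroup of index at most $q+1$, this probability is at most $(q+1)/j$. So $j$ is bounded in terms of $\eps$ and $q$, and $m=a|C_c|/(a'j)$ has the required form.
\end{proof}

\section{Collision entropy}\label{sec:collision}

Fix $1<s<\infty$. The following theorem says that, up to a small error, $\lVert p_G\rVert_s$ is determined by the tori having a cycle of almost full length.

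\begin{theorem}\label{thm:master}
Let $G$ be a classical group of large degree $n$, and let $2\leq K\leq\log n$. Uniformly in $q$,
\[
\lVert p_G\rVert_s=\Bigl(\sum_{c:\ k<K}\lVert\mu_c\rVert_s^s\Bigr)^{1/s}+O\Bigl(\frac{1}{n(\log K)^{(s-1)/(8s)}}\Bigr).
\]
\end{theorem}

Take $\gamma$ from Lemma \ref{lm:generic} with $\eps=(s-1)/(4s)$. Call an integer $k\in[2,n)$ \emph{exceptional} if \eqref{eq:generic} fails for $N=n-k$.

\begin{lemma}\label{lm:sparse}
If $k<k'$ are exceptional and $k$ is large in terms of $s$, then $k'\geq k^2$.
\end{lemma}
\begin{proof}
The sum in \eqref{eq:generic} is $\ll\exp\bigl(\sum_{\ell\mid N,\,\ell\leq k}1/\ell\bigr)$. So if $k$ is exceptional, Mertens' theorem gives
\[
\sum_{\ell\leq k,\ \ell\nmid n-k}\frac1\ell\ll1.
\]
The same holds for $k'$. A prime dividing both $n-k$ and $n-k'$ divides $k'-k$. Hence, by \eqref{eq:standard},
\[
\log\log k-O(1)\leq\sum_{\ell\mid k'-k}\frac1\ell\leq\log^{(3)}k'+O(1).
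\]
Thus $\log k\ll\log\log k'$, which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:master}]
For $k<K$, let $\mu_c'(m)=\P(\mathcal G,\ c\in\lambda,\ \ord(g)=m)$. The events $c\in\lambda$ with $k<K$ are disjoint, so $\sum_c\lVert\mu_c-\mu'_c\rVert_1\ll n^{-2}$. Such a cycle has maximal index in $\lambda$, and different ones have different indices. By Lemma \ref{lm:top}, the $\mu_c'$ therefore have disjoint supports. It remains to bound the $\ell^s$-norm of $p_G-\sum_c\mu'_c$.

By Lemma \ref{lm:top} again,
\[
0\leq p_G(m)-\sum_{c:\ k<K}\mu'_c(m)\leq\P(\mathcal G^{\mathrm c},\ \ord(g)=m)+\sum_{c\in\mathcal C(m),\ k\geq K}\mu_c(m).
\]
The first term on the right has norm $O(n^{-2})$. Since $|\mathcal C(m)|\leq2$, it suffices by \eqref{eq:palm} to prove that
\begin{equation}\label{eq:tail}
\sum_{c:\ N\geq N_0,\ k\geq K}N^{-s}\lVert\nu_c\rVert_s^s\ll n^{-s}(\log K)^{-(s-1)/8}.
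\end{equation}

If $k$ is not exceptional, then $\lVert\nu_c\rVert_s^s\ll k^{-s+(s-1)/4}$ by Lemma \ref{lm:generic}. No $k\geq n/2$ is exceptional, by \eqref{eq:standard}, so these values contribute
\[
\ll n\cdot N_0^{-s}\,n^{-s+(s-1)/4}\ll n^{-s-(s-1)/2}.
\]
The non-exceptional $k\in[K,n/2)$ contribute $O(n^{-s}K^{-3(s-1)/4})$. For the exceptional $k\in[K,n/2)$, Lemma \ref{lm:always} gives
\[
\lVert\nu_c\rVert_s^s\leq\lVert\nu_c\rVert_\infty^{s-1}\ll(\log k)^{-(s-1)/8}.
\]
By Lemma \ref{lm:sparse}, $\log k$ at least doubles from one exceptional value to the next, apart from $O(1)$ initial values. Their contribution is therefore $O(n^{-s}(\log K)^{-(s-1)/8})$, and \eqref{eq:tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collision}]
For classical groups, take $K=2$ in Theorem \ref{thm:master} and use $\lVert\mu_c\rVert_s\leq1/N$.

For alternating groups, the upper bound follows from \eqref{eq:beker}. By the proof of \cite[Theorem 2.1]{ABEST}, there are infinitely many $n$ for which $\gg\log^*n$ integers $k\in[2,n/2)$ satisfy $k!\mid n-k$. For each such $k$, every permutation with a cycle of length $n-k$ has order $n-k$, and half of these permutations are even. Hence $p_{A_n}(n-k)\geq1/n$.
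\end{proof}

\section{The minimal order of the maximum probability}\label{sec:lower}

All our lower bounds come from a single class of tori.

\begin{lemma}\label{lm:device}
Consider a class of tori of probability $\alpha$ whose type consists of at most five cycles of length $1$ and at most two further cycles, each of length at least $d\geq3$. Let $\rho$ be the conditional probability that $\ord(\bar t)=\exp\overline T_w$. If $\rho\geq Cdq^{1-d/2}$, where $C$ is a large absolute constant, then $P_\infty(G)\gg\alpha\rho$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:simple}, with conditional probability at least $\rho/2$ we have both $\ord(\bar t)=\exp\overline T_w$ and $\ord(g_{\mathrm u})<11p$. This leaves at most five possible values of $\ord(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In the types chosen below, all signs are positive, except that for $\POm_{2n}^-(q)$ one cycle of length $1$ is negative.

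First take cycles of lengths $n-1$ and $1$. Then $\alpha\gg1/n$, and $\rho\gg1/\log\log|G|$ by \eqref{eq:standard} and \eqref{eq:abelian}. Since $|G|\leq q^{3n^2}$, Lemma \ref{lm:device} applies for large $n$, uniformly in $q$. It gives $P_\infty(G)\gg1/(n\log\log|G|)$.

Next write $n=2N+j$ with $N$ even and $2\leq j\leq5$. Take two cycles of length $N$ and $j$ cycles of length $1$, so that $\alpha\gg n^{-2}$. Let $\zeta_1,\zeta_2$ belong to the long cycles and $\zeta_3$ to a short one. All the groups $C_c$ lie in the cyclic group $C$ of order $q^N-1$, so the odd part of $\exp\overline T_w$ divides $|C|$.

We claim that the odd part of $\overline T_w$ maps onto the odd part of $C\times C$. Outside type A, the map is $(\zeta_1,\zeta_2)$. In type A it is $(\zeta_1/\zeta_3,\zeta_2/\zeta_3)$. This is trivial on $Z$, and it is surjective because a fourth cycle is available to adjust the determinant. It follows that, for odd $\ell$, the $\ell$-part of $\ord(\bar t)$ is maximal with probability at least $1-\ell^{-2}$. Hence $\rho\geq\frac12\prod_{\ell>2}(1-\ell^{-2})$, and Lemma \ref{lm:device} gives $P_\infty(G)\gg n^{-2}$.

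For the last assertion, fix $n$. For $2\leq u\leq n$, choose disjoint finite sets $\mathcal L_u$ of primes $\ell>n$ with $\ell\equiv1\pmod u$, such that $\prod_{\ell\in\mathcal L_u}(1-1/\ell)\leq n^{-2}$. By the Chinese remainder theorem and Dirichlet's theorem, there are infinitely many primes $q$ for which every $\ell\in\mathcal L_u$ has index $u$, for all $u$. Let $G=\PSL_n(q)$ and fix $m$.

If $\lambda$ has a unique longest cycle, of length $u$, then Lemma \ref{lm:read}(c) applies with $\mathcal L=\mathcal L_u$. Such $\lambda$ therefore contribute at most $n^{-2}$ to $p_G(m)$. Otherwise, on $\mathcal G$, the event $\ord(g)=m$ forces $\lambda$ to have two cycles of length $N=\max D(m)$ and no longer ones. By Lemma \ref{lm:perm}(a), this has probability at most
\[
N^{-2}\,\P(\pi_{n-2N}\text{ has no cycle longer than }N).
\]
This is $O(n^{-2})$ if $N\geq n/5$. If $N<n/5$, then exposing two cycles in turn bounds the last probability by $\frac{N}{n-2N}\cdot\frac{N}{n-3N}$, and we again obtain $O(n^{-2})$.
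\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(1)]
Let $K$ be a large integer, and put $y_0=\lceil\exp(K^8)\rceil>q$. For $0\leq k<K$, define $y_{k+1}$ from $y_k$ as follows. Put $M_k=8\prod_{r\leq y_k}r$, and let $y_{k+1}$ be least such that the set
\[
\mathcal L_k\vcentcolon=\{\ell\leq y_{k+1}:\ell\equiv-1\ (\mathrm{mod}\ M_k)\}
\]
satisfies $h(\mathcal L_k)\geq\log K$. The Siegel--Walfisz theorem, applied beyond $\exp(M_k)$, gives $\log\log y_{k+1}\ll M_k\log K$. Since $\log M_k\ll y_k$, we obtain $\log^*y_K\ll K$.

Let $V_k$ be the largest divisor of $\lcm(1,\dots,y_{k+1})$ with no prime factor up to $y_k$. If $\ell\in\mathcal L_k$, then $\ell\equiv-1\pmod{8p}$, so $p$ is a square modulo $\ell$ by quadratic reciprocity. Hence $\ind(\ell)$ divides $(\ell-1)/2$. The latter has no prime factor up to $y_k$, so $\ind(\ell)\mid V_k$. As $\ell>q$, the index is not $1$, and so it exceeds $y_k>K$.

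The numbers $\lcm(1,\dots,y_0),V_0,\dots,V_{K-1}$ are pairwise coprime. Let $\Pi$ be their product, and choose $n\in(\Pi,2\Pi]$ with
\[
\lcm(1,\dots,y_0)\mid n,\qquad V_k\mid n-k\quad(0\leq k<K).
\]
Then $n>y_0$ and $\log^*n\ll K$. We claim that $\lVert\nu_c\rVert_\infty\ll1/K$ for every $c=(n-k,1)$.

If $k<K$, the primes in $\mathcal L_k$ divide $q^{n-k}-1$, but divide neither $2p(q-1)$ nor any $q^d-1$ with $1\leq d\leq k$. So the claim follows from Lemma \ref{lm:read}(c). If $K\leq k\leq y_0$, it follows from Lemma \ref{lm:special}. If $k>y_0$, it follows from Lemma \ref{lm:always}. Now \eqref{eq:pointwise} gives $P_\infty(\PSL_n(q))\ll1/(nK)\ll1/(n\log^*n)$.
\end{proof}

For the conditional lower bound we quote two results. The first is due to Kurlberg and Pomerance \cite[Theorem 23]{KP}, building on Hooley's work on Artin's conjecture. Under GRH, for $1\leq z\leq\log x$,
\begin{equation}\label{eq:KP}
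|\{\ell\leq x:\ind(\ell)\leq\ell/z\}|\ll_q\frac{x}{z\log x}+\frac{x\log\log x}{\log^2x}.
\end{equation}
The second is a standard consequence of Brun's sieve \cite[Theorem 2.2]{HR}. For every set $\mathcal R$ of odd primes up to $x$,
\begin{equation}\label{eq:sieve}
|\{\ell\leq x:\ell-1\text{ has no prime factor in }\mathcal R\}|\ll\frac{x}{\log x}\,e^{-h(\mathcal R)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(2) and (3)]
In this proof, implied constants may depend on $q$. Put $S(N)=\sum_{\ell\mid q^N-1}1/\ell$. Define
\[
K=\lceil\log^{(3)}n\rceil,\ \ X=\exp((\log\log n)^2)\quad\text{for (2)},\qquad K=X=10\log^*n\quad\text{for (3)}.
\]
It suffices to find $k\in(K,2K]$ with $S(k)+S(n-k)\ll1$. Indeed, the torus with cycles of lengths $k$ and $n-k$ then has $\alpha\gg1/(nK)$, and $\rho\gg1$ by \eqref{eq:abelian}. Since $K\to\infty$, Lemma \ref{lm:device} applies.

By Lemma \ref{lm:romanoff},
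\[
\frac1K\sum_{K<k\leq2K}\Bigl(S(k)+\sum_{\ell\leq X,\ \ell\mid q^{n-k}-1}\frac1\ell\Bigr)\leq\sum_{\ell\neq p}\frac{3}{\ell\ind(\ell)}+\frac1K\sum_{\ell\leq X}\frac1\ell\ll1.
\]
So the bracket is $O(1)$ for at least half of the values of $k$. It remains to show that
\begin{equation}\label{eq:largeprimes}
\sum_{\ell>X,\ \ell\mid q^{n-k}-1}\frac1\ell\ll1
\end{equation}
for all but at most $K/4$ of them.

In case (2), this holds for every $k$, by an argument in the spirit of Erdős \cite{Erdos}. Put $N=n-k$ and $\sigma=1/\log\log n$. By Lemma \ref{lm:romanoff}, the sum in \eqref{eq:largeprimes} is
\[
\ll1+\sum_{u\mid N,\ u>X^{1/3}}\frac{\log u}{u}\ll1+\sigma^{-1}X^{-\sigma/6}\sum_{u\mid N}u^{\sigma-1}.
\]
Here $X^{-\sigma/6}=(\log n)^{-1/6}$. Splitting the prime factors of $N$ at $\log n$ gives $\sum_{r\mid N}r^{\sigma-1}\ll\log^{(3)}n$. The last sum over $u$ is therefore $(\log\log n)^{O(1)}$, and \eqref{eq:largeprimes} follows.

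In case (3), define
\[
f_k(x)\vcentcolon=\sum_{r\leq x,\ r\nmid n-k}\frac1r,
\]
and call $k$ \emph{heavy} if $f_k(x_k)\leq3\log^{(3)}x_k$ for some $x_k\geq K$.

Suppose that $k$ is not heavy. Let $x\geq K$ and $z=(\log\log x)^2$. If $\ell\mid q^{n-k}-1$ and $\ind(\ell)>\ell/z$, then every prime factor $r\geq z$ of $\ell-1$ divides $\ind(\ell)$, and hence divides $n-k$. By \eqref{eq:KP} and \eqref{eq:sieve}, the number of primes $\ell\leq x$ dividing $q^{n-k}-1$ is
\[
\ll\frac{x}{\log x}\Bigl(\frac1z+e^{-f_k(x)}\log z\Bigr)\ll\frac{x}{\log x\,(\log\log x)^2}.
\]
Partial summation now gives \eqref{eq:largeprimes}.

Finally, we count the heavy values. Write $u_k=\log\log x_k$, which is large because $K$ is. Suppose that $k\neq k'$ are heavy and $x_k\leq x_{k'}$. Every prime up to $x_k$ is counted by $f_k(x_k)$, or is counted by $f_{k'}(x_{k'})$, or divides $k-k'$. By Mertens' theorem and \eqref{eq:standard},
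\[
u_k\leq3\log u_k+3\log u_{k'}+\log^{(3)}K+O(1)\leq8\log u_{k'}.
\]
Similarly, $u_k\leq3\log u_k+\log^{(3)}n+O(1)$, so $u_k\leq n$. List the numbers $u_k$ in increasing order. Each term is then at least the exponential of the term two places before it. Hence there are at most $2\log^*n+2\leq K/4$ heavy values.
\end{proof}

\begin{remark}
Along the sequence in Theorem \ref{thm:fixed}(1), we have $\lVert\mu_c\rVert_s^s\leq P_\infty(G)^{s-1}/N=o(n^{-s})$ for each fixed $k$. Theorem \ref{thm:master} then gives $\liminf_{n\to\infty}n^sP_s(\PSL_n(q))=0$. For $q=2$, the upper limit is positive and finite by the results above. So the analogue of Godin's conjecture fails for $\PSL_n(2)$, even though the sequence in question is bounded.
\end{remark}

\section{Shannon entropy}\label{sec:shannon}

We now prove Theorem \ref{thm:shannon}, beginning with the upper bound. Let $c_d$ be the number of $d$-cycles of $\pi_n$. By Cauchy's formula, the cycle type of $\pi_n$ has entropy
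\[
\E\log\prod_dd^{c_d}c_d!=\sum_{d\leq n}\frac{\log d}{d}+\sum_d\E\log c_d!=\tfrac12\log^2n+O(1),
\]
because $\E\log c_d!\leq\E\binom{c_d}{2}\leq d^{-2}$. Specifying the signs, and then the class of $T_w$, adds $O(\E\,\#\pi_n)=O(\log n)$.

Given this class, \eqref{eq:abelian} shows that $v_\ell(\exp\overline T_w)-v_\ell(\ord\bar t)$ has mean at most $1/(\ell-1)$. Comparison with a geometric distribution bounds its entropy by $O((\log\ell)/\ell)$. We sum over the primes dividing $|\overline T_w|\leq(q+1)^n$. By \eqref{eq:standard}, the conditional entropy of $\ord(\bar t)$ is $O(\log n+\log\log3q)$. Since $\ord(g_{\mathrm u})$ takes only $O(\log n)$ values, the upper bound follows.

For the lower bound, assume that $n$ is large and put $L=\log^4n$. Let $\mathcal E$ be the event that all cycles of length at least $L$ are seen, so that $\P(\mathcal E^{\mathrm c})\ll1/n$. Let $\mathcal A(m)$ be the set of those $u\geq2L$ which are maximal elements of $D(m)$ under divisibility.

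On $\mathcal E$, each $u\in\mathcal A(\ord g)$ divides the index of a seen cycle, by Lemma \ref{lm:read}(a). By maximality it equals that index. So these $u$ correspond to distinct cycles, of lengths $u$ or $u/2$, and Lemma \ref{lm:perm}(a) gives
\[
\P(\mathcal E,\ \ord(g)=m)\leq\prod_{u\in\mathcal A(m)}\frac3u.
\]
Considering the joint entropy of $\ord(g)$ and $1_{\mathcal E}$, we deduce that
\begin{equation}\label{eq:shannon}
H_1(G)\geq\E\Bigl[1_{\mathcal E}\sum_{u\in\mathcal A(\ord g)}\log(u/3)\Bigr]-\log2.
\end{equation}

Conversely, suppose that $\mathcal E$ holds and that a cycle has length $d\geq2L$ not dividing twice the length of any other cycle. Its index then lies in $\mathcal A(\ord g)$, and distinct cycles of this kind have distinct indices. The sum of $\log(d/3)$ over such cycles never exceeds $n$, so restricting it to $\mathcal E$ changes its expectation by $O(1)$. By Lemma \ref{lm:perm}(a), that expectation is at least
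\[
\sum_{2L\leq d\leq n}\frac{\log(d/3)}{d}\Bigl(1-\sum_{d'\leq n,\ d\mid2d'}\frac1{d'}\Bigr)=\tfrac12\log^2n-O(\log n).
\]
Together with \eqref{eq:shannon}, this completes the proof of Theorem \ref{thm:shannon}.

\begin{thebibliography}{99}

\bibitem{ABEST} H. Acan, C. Burnette, S. Eberhard, E. Schmutz and J. Thomas, \emph{Permutations with equal orders}, Combin. Probab. Comput. \textbf{30} (2021); arXiv:1809.10912.

\bibitem{BKPS} L. Babai, W. M. Kantor, P. P. Pálfy and Á. Seress, \emph{Black-box recognition of finite simple groups of Lie type by statistics of element orders}, J. Group Theory \textbf{5} (2002), 383--401.

\bibitem{Beker} A. Beker, \emph{The Rényi entropy of the order of a random permutation}, arXiv:2605.15063 (2026).

\bibitem{BG} A. A. Buturlakin and M. A. Grechkoseeva, \emph{The cyclic structure of maximal tori of the finite classical groups}, Algebra Logic \textbf{46} (2007), 73--89.

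\bibitem{Erdos} P. Erdős, \emph{On the sum $\sum_{d\mid2^n-1}d^{-1}$}, Israel J. Math. \textbf{9} (1971), 43--48.

\bibitem{ET3} P. Erdős and P. Turán, \emph{On some problems of a statistical group-theory. III}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 309--320.

\bibitem{ET4} P. Erdős and P. Turán, \emph{On some problems of a statistical group-theory. IV}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 413--435.

\bibitem{Ford} K. Ford, \emph{Cycle type of random permutations: a toolkit}, Discrete Anal. (2022), Paper No. 9.

\bibitem{Godin} T. Godin, \emph{An analogue to Dixon's theorem for automaton groups}, Proceedings of ANALCO 2017, SIAM, 2017.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{KS} W. M. Kantor and Á. Seress, \emph{Large element orders and the characteristic of Lie-type simple groups}, J. Algebra \textbf{322} (2009), 802--832.

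\bibitem{KP} P. Kurlberg and C. Pomerance, \emph{On the periods of the linear congruential and power generators}, Acta Arith. \textbf{119} (2005), 149--169.

\bibitem{Lehrer} G. I. Lehrer, \emph{Rational tori, semisimple orbits and the topology of hyperplane complements}, Comment. Math. Helv. \textbf{67} (1992), 226--251.

\bibitem{ML} R. McCulloch and Lee Tae Young, \emph{Finite groups with many elements of the same order}, arXiv:2602.19340 (2026).

\bibitem{NP98} A. C. Niemeyer and C. E. Praeger, \emph{A recognition algorithm for classical groups over finite fields}, Proc. London Math. Soc. \textbf{77} (1998), 117--169.

\bibitem{NP10} A. C. Niemeyer and C. E. Praeger, \emph{Estimating proportions of elements in finite groups of Lie type}, J. Algebra \textbf{324} (2010), 122--145.

\bibitem{Romanoff} N. P. Romanoff, \emph{Über einige Sätze der additiven Zahlentheorie}, Math. Ann. \textbf{109} (1934), 668--678.

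\bibitem{Schmutz} E. Schmutz, \emph{The order of a typical matrix with entries in a finite field}, Israel J. Math. \textbf{91} (1995), 349--371.

\bibitem{Stong} R. Stong, \emph{The average order of a matrix}, J. Combin. Theory Ser. A \textbf{64} (1993), 337--343.

\bibitem{Tenenbaum} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., American Mathematical Society, 2015.

\bibitem{Warlimont} R. Warlimont, \emph{Über die Anzahl der Lösungen von $x^n=1$ in der symmetrischen Gruppe $S_n$}, Arch. Math. \textbf{30} (1978), 591--594.

\end{thebibliography}

\end{document}
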